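\documentclass[12pt]{article}
\usepackage{times}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}_3}
\newcommand{\Al}{\mathbb{A}_4}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\N}{\mathsf{N}}

\begin{document}

\title{The spectrum of $3$-pyramidal Kirkman triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Kirkman triple system is $3$-pyramidal if some group of its automorphisms fixes three points and is sharply transitive on the others. Bonvicini, Buratti, Garonzi, Rinaldi and Traetta found a necessary condition on the order $v$ of such a system. Its sufficiency remained open for almost all $v\equiv 9$ (mod $24$) and for almost all $v\equiv 15,63$ (mod $72$). We settle every remaining case: a $3$-pyramidal Kirkman triple system of order $v>3$ exists if and only if $v\equiv 9,15$ (mod $24$) or $v\equiv 4^e48+3$ (mod $4^e96$) for some $e\geq0$.

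Our main tool is a chain of base blocks indexed by the powers of a generator of the squares of a finite field. For $v\equiv15$ (mod $24$) the chain can be closed. For $v\equiv 9$ (mod $24$) it leaves a small defect, and we show that the defects belonging to two different primes can be made to cancel.

\medskip\noindent
\textbf{Keywords.} Kirkman triple system; pyramidal action; resolvable difference family; quadratic character.

\smallskip\noindent
\textbf{Mathematics Subject Classification.} Primary 05B07; Secondary 05B10, 20B25.
\end{abstract}

\section{Introduction}

A {\it Steiner triple system} STS$(v)$ consists of $v$ points and a collection of triples of points, the {\it blocks}, such that each pair of points lies in exactly one block. When the blocks are arranged into {\it parallel classes}, each partitioning the points, we have a {\it Kirkman triple system} KTS$(v)$. Ray-Chaudhuri and Wilson \cite{RCW} proved that the orders of the KTSs are the positive integers $v\equiv3$ (mod $6$). An {\it automorphism} of a KTS is a permutation of the points that maps parallel classes to parallel classes.

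It is much harder to find a KTS$(v)$ whose number of automorphisms is about $v$ or more. The first congruence classes of orders for which this was done are due to Bonvicini, Buratti, Garonzi, Rinaldi and Traetta \cite{BBGRT}. Their systems are {\it $3$-pyramidal}: a group of automorphisms fixes three points and acts sharply transitively on the other $v-3$.

\begin{thm}[{\cite[Theorem 1.1]{BBGRT}}]\label{old}
If a $3$-pyramidal KTS$(v)$ with $v>3$ exists, then one of the following holds:
\begin{itemize}
\item[\rm(i)] $v=6m+3$ with $m\equiv1\pmod 4$;
\item[\rm(ii)] $v=12m+3$ with $m$ odd;
\item[\rm(iii)] $v=4^e48m+3$ with $m$ odd and $e\geq0$.
\end{itemize}
Such a system does exist in case {\rm(i)} if $m$ is a sum of two squares; in case {\rm(ii)} if $3$ divides $m$, or if no prime $p\equiv11\pmod{12}$ divides the square-free part of $m$; and always in case {\rm(iii)}.
\end{thm}

In this paper we remove all the restrictions on the factorization of $m$.

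\begin{thm}\label{main}
Let $v>3$. A $3$-pyramidal KTS$(v)$ exists if and only if $v\equiv 9$ or $15\pmod{24}$, or $v\equiv 4^e48+3\pmod{4^e96}$ for some $e\geq0$.
\end{thm}

\begin{cor}
For every $v\equiv 9$ or $15\pmod{24}$ there is a KTS$(v)$ with at least $v-3$ automorphisms.
\end{cor}

Among the integers $v\equiv 3$ (mod $6$), the orders realized in Theorem \ref{old} have density $1/6$. Those in Theorem \ref{main} have density $7/12$.

We work in the same kind of groups as \cite{BBGRT}, namely $\Sy\times A$ and $\Al\times A$ with $A$ abelian of order $m$. The constructions of \cite{BBGRT} for $\Sy\times\F_q$ and $\Al\times\F_q$ need a root of unity of order $4$ or $6$ in $\F_q$. We assume instead that $q\equiv3$ (mod $4$), take a generator $g$ of the non-zero squares, and use triples whose $\F_q$-coordinates are
\begin{equation}\label{chain}
\pm(g^i,\ g^{i+1},\ g^i+g^{i+1}).
\end{equation}
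Their coordinates in $\Sy$ or $\Al$ are allowed to vary with $i$. Only consecutive values of $i$ interact, so the problem is to label a cycle of odd length $(q-1)/2$. For $\Al$ this can be done with pieces of lengths $2$ and $3$. For $\Sy$ we label a path, and we are left with three cosets and three differences that do not form a base block. Since $m\equiv1$ (mod $4$), the troublesome primes come in pairs. For a pair of primes we absorb what is left over by trading one or two base blocks for four new ones. The trade moves the three exceptional cosets of the family, so we can use it for one pair only. All other pairs are handled through difference families with block size $4$.

Section \ref{survey} reviews earlier work. Sections \ref{DFs} and \ref{notation} set up the difference method and the notation, and Section \ref{squares} contains three lemmas on squares. The direct constructions are in Sections \ref{relative} and \ref{twoprimes}; all of them can be checked by hand. They are combined by the composition of Section \ref{composition} to prove Theorem \ref{main} in Section \ref{results}. We end with some open problems.

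\section{A brief survey of pyramidal triple systems}\label{survey}

Buratti, Rinaldi and Traetta \cite{BRT} determined the orders of the $3$-pyramidal STSs; these are the integers $v\equiv7,9,15$ (mod $24$) and $v\equiv3,19$ (mod $48$). Resolvability imposes a strong condition on the group. It is shown in \cite{BBGRT} that a group with a $3$-pyramidal action on a KTS is {\it pertinent}, meaning that it has exactly three involutions and that they are conjugate. The necessary condition of Theorem \ref{old} comes from \cite{BRT} and from the determination of the orders of the pertinent groups.

The later work that we know of concerns the groups. Gao and Garonzi described the structure of the pertinent groups \cite{GG1}, and studied the groups whose involutions form a single conjugacy class of prime power size \cite{GG2}. Non-solvable groups with a single class of involutions are treated by Guo and Zhu \cite{GZ}. To our knowledge, Theorem \ref{old} has remained the best existence result for $3$-pyramidal KTSs.

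Several of our ingredients are standard. The reduction to resolvable difference families is taken from \cite{BBGRT}. Multiplying a few initial blocks by a cyclotomic class is a classical method, see \cite{W} and the strong difference families of \cite{B99}. Composition by difference matrices goes back to \cite{J}; see also \cite{B98}. Theorem \ref{four} is a version, compatible with $\Sy$, of the well-known way of obtaining Kirkman frames from designs with block size $4$ \cite{RCW,S}. It is useful because of the following theorem of Zhang, Feng and Wang. An $(A,4,1)$ {\it difference family} is a set of $4$-subsets of the abelian group $A$ whose differences give each non-zero element exactly once.

\begin{thm}[\cite{ZFW}]\label{ZFW}
A $(\Z_m,4,1)$ difference family exists for every $m\equiv1\pmod{12}$ other than $25$.
\end{thm}

Statement numbers in our references to \cite{BBGRT} are those of the arXiv version.

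\section{Difference families and $3$-pyramidal systems}\label{DFs}

Let $G$ be a pertinent group, written multiplicatively. Fix an involution $j$ and put $J=\{1,j\}$. A {\it coset} will always be a left coset of $J$. We say that a triple $\B\subseteq G$ {\it covers} the three cosets $xJ$ with $x\in\B$, and the six {\it differences} $xy^{-1}$ with $x,y\in\B$ distinct. Both are counted with multiplicity.

\begin{defn}\label{KF}
A family of triples of $G$ is a {\it Kirkman family} if:
\begin{itemize}
\item for some subgroup $H$ of order $3$, the differences it covers are the elements of $G\setminus H$ that are not involutions, once each;
\item it covers each coset once, except for three cosets $a_1J,a_2J,a_3J$ (the {\it holes}) that it does not cover, and the involutions $a_ija_i^{-1}$ are distinct.
\end{itemize}
\end{defn}

These are the resolvable $(G,\{2^3,3\},3,1)$ difference families of \cite{BBGRT}, except that we do not ask $J$ to be a hole. Because of this small change we repeat the argument of \cite[Theorem 3.8]{BBGRT}.

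\begin{prop}\label{criterion}
If $G$ has a Kirkman family $\FF$, then there is a KTS$(|G|+3)$ that is $3$-pyramidal under $G$.
\end{prop}
\begin{proof}
Let $G$ act on $G\cup\{\infty_1,\infty_2,\infty_3\}$ by right multiplication, fixing each $\infty_i$. Both
\begin{align*}
\mathcal P&=\bigl\{\{\infty_1,\infty_2,\infty_3\}\bigr\}\cup\{Hx: x\in G\},\\
\mathcal Q&=\bigl\{\{\infty_i\}\cup a_iJ: i=1,2,3\bigr\}\cup\{\B,\B j:\B\in\FF\}
\end{align*}
partition the points. The first is fixed by $G$ and the second by $J$. Take $\mathcal P$ together with one translate $\mathcal Qx$ for each right coset $Jx$. This collection of parallel classes is $G$-invariant, and it contains all translates of all blocks of $\mathcal P$ and $\mathcal Q$.

A pair containing some $\infty_i$ clearly lies in a block. A pair $\{x,y\}\subseteq G$ lies in a translate of $H$, of some $a_iJ$, or of some $\B\in\FF$, according as $xy^{-1}$ is in $H$, is an involution, or is neither. There are $1+|G|/2=(v-1)/2$ classes on $v=|G|+3$ points, so by counting no pair lies in two blocks.
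\end{proof}

From now on $G=K\times A$, where $K$ is $\Sy$ or $\Al$, the group $A$ is abelian of odd order and written additively, and $J\leq K$. Such a group is pertinent. We put $A^*=A\setminus\{0\}$.

\begin{defn}
A family of triples of $K\times A$ is a {\it relative family} if the differences it covers are the elements of $K\times A^*$, once each, and the cosets it covers are those contained in $K\times A^*$, once each.
\end{defn}

In \cite{BBGRT} this is called a $(K\times A,K\times\{0\},3,1)$-RDF. Since the involutions are conjugate, the existence of either kind of family does not depend on the choice of $J$. The {\it components} of an integer $m$ are its maximal prime power divisors, and $V_m$ denotes the direct product of the elementary abelian groups whose orders are the components of $m$.

\begin{thm}[{\cite[Sections 6.1, 6.2, Theorems 7.4, 7.5]{BBGRT}}]\label{known}
Let $K$ be $\Sy$ or $\Al$. Then $K$ has a Kirkman family. If all components of $m$ are congruent to $1$ modulo $4$, then $K\times V_m$ has a relative family.
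\end{thm}

\section{Notation and terminology}\label{notation}

We regard $\Sy$ and $\Al$ as groups of affine maps, composed from right to left.

\subsection{The group $\Al$}
Write $\F_4=\{0,1,a,b\}$, so that $b=a^2=a+1$. For $s\in\F_4^*$ and $u\in\F_4$, let $[s,u]$ be the map $z\mapsto s(z+u)$. These twelve maps form $\Al$, and we take $j=[1,1]$. Then
\begin{equation}\label{A4rules}
[s,u]J=\{[s,u],[s,u+1]\},\qquad [s,u][s',u']^{-1}:\ z\mapsto (s/s')z+s(u+u').
\end{equation}

\subsection{The group $\Sy$}
The group $\Sy$ consists of the maps $\tau_c:z\mapsto c+z$ and $\rho_c:z\mapsto c-z$ of $\Z_3$, and we take $j=\rho_0$. For $x\in A$ and $c\in\Z_3$ we write
\[
x_c=(\tau_c,x),\qquad x_c^*=(\rho_c,x).
\]
These two elements form a coset, which we also call $x_c$. Conjugating $j$ by either of them gives $\rho_{2c}$. Hence the condition on the holes in Definition \ref{KF} says that {\it the three holes have distinct subscripts}.

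A difference and its inverse are always covered together. We call such a pair a {\it difference class}, and we denote by
\[
I(x),\qquad T(x),\qquad R_c(x)
\]
the classes of $(\tau_0,x)$, $(\tau_1,x)$ and $(\rho_c,x)$. Every class has one of these forms, and the only coincidences are $I(x)=I(-x)$ and $R_c(x)=R_c(-x)$. Each triple covers three classes, one for each of its pairs. Our triples have at most one starred element, and their classes are given by the rules
\begin{equation}\label{S3rules}
\{x_c,y_c\}\to I(x-y),\qquad \{x_{c+1},y_c\}\to T(x-y),\qquad \{x_c^*,y_d\}\to R_{c+d}(x-y).
\end{equation}
If $A$ is a ring or a module, we multiply a triple, a coset or a class by a scalar by multiplying its $A$-coordinates.

\section{Squares and non-squares}\label{squares}

In this section $q\equiv3$ (mod $4$) is a prime with $q\geq7$. We write $Q_q$ for the group of non-zero squares of $\F_q$. Its order is odd and at least $3$. We write $\chi$ for the quadratic character and call $\chi(x)$ the {\it sign} of $x$; thus $\chi(-1)=-1$. We use the standard fact that $\sum_t\chi(f(t))=1$ for every quadratic $f$ with leading coefficient $-1$ and distinct roots.

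A generator $g$ of $Q_q$ will be called {\it good} if $1-g\in Q_q$. Good generators exist, since $1-g$ and $1-g^{-1}$ have opposite signs. A good generator is different from $1$, $-1$ and $2$.

\begin{lem}\label{sum}
Every non-zero square is the sum of two distinct non-squares.
\end{lem}
\begin{proof}
It suffices to treat the square $1$. The number of $t$ with $\chi(t)=\chi(1-t)=-1$ is
\[
\frac14\sum_{t\neq0,1}(1-\chi(t))(1-\chi(1-t))=\frac{q+1}4\geq2,
\]
so one of them is not $1/2$.
\end{proof}

\begin{lem}\label{signs}
Prescribe a sign $\pm1$ for some or all of the six expressions
\[
t_1,\quad t_2,\quad t_3,\quad t_1-t_2,\quad t_2-t_3,\quad t_3-t_1.
\]
There are distinct $t_1,t_2,t_3\in\F_q^*$ that realize the prescription in each of these cases:
\begin{itemize}
\item[\rm(a)] at most one of the three differences has a prescribed sign;
\item[\rm(b)] $t_1$ and $t_2$ have opposite prescribed signs, and $t_1-t_2$ has none;
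\item[\rm(c)] $q\geq11$.
\end{itemize}
\end{lem}
\begin{proof}
Consider the Paley tournament on $\F_q$, where $x\to y$ if $y-x\in Q_q$. It is invariant under translations. A prescription of all six signs is a tournament on the symbols $0,t_1,t_2,t_3$, and it is realizable if and only if it embeds in the Paley tournament. Up to isomorphism there are four tournaments on four vertices: a directed triangle with a source, a directed triangle with a sink, the strongly connected one, and the transitive one.

The subtournament on $Q_q$ is vertex-transitive and has at least three vertices, so it contains a directed triangle. Adding $0$ gives the first type, and multiplying by $-1$ gives the second. By Lemma \ref{sum}, multiplied by $-1$, there are distinct squares $x,y$ whose sum is a non-square, say with $x\to y$. Then $0\to x\to y\to x+y\to0$ gives the third type. So every tournament on four vertices that contains a directed triangle embeds.

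In case (a) the prescription can be completed so that $\{t_1,t_2,t_3\}$ is a directed triangle, and in case (b) so that $\{0,t_1,t_2\}$ is one. For (c), recall that any tournament on at least eight vertices contains a transitive one on four.
\end{proof}

\begin{lem}\label{quartic}
If $q\geq11$, there are a good generator $h$ of $Q_q$ and an element $t\in\F_q$ such that $t(2h-1-t)$ and $(h-1-t)(t-h)$ are both non-squares.
\end{lem}
\begin{proof}
For $q=11$ take $h=3$ and $t=7$; the two products are $8$ and $2$. Now let $q\geq19$ and let $h$ be any good generator. Call the two products $f_1(t)$ and $f_2(t)$. Then $f_2=f_1+h(1-h)$, and $h(1-h)\in Q_q$.

If $2h=1$, then $f_1=-t^2$ and $f_2=\frac14-t^2$. The latter is a non-square for $(q-3)/2$ values of $t$, all non-zero, and any of them will do.

Otherwise $f_1f_2$ is a monic quartic with the four distinct roots $0,\,2h-1,\,h-1,\,h$. Hasse's bound for curves of genus one gives $|1+\sum_t\chi(f_1f_2(t))|\leq2\sqrt q$. Therefore
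\[
\sum_t\bigl(1-\chi(f_1(t))\bigr)\bigl(1-\chi(f_2(t))\bigr)\geq q-3-2\sqrt q>4 .
\]
The roots of $f_1$ contribute $0$ to this sum, and the two roots of $f_2$ contribute $2$ each. Hence some other $t$ gives a positive term.
\end{proof}

\section{Two direct constructions of relative families}\label{relative}

Our first construction solves Problem 12.2 of \cite{BBGRT}.

\begin{thm}\label{A4}
For every prime $q\equiv3\pmod4$ with $q\geq7$, the group $\Al\times\F_q$ has a relative family.
\end{thm}
\begin{proof}
Let $n=(q-1)/2$, let $g$ generate $Q_q$, and put $x_i=g^i$ for $i\in\Z_n$. Since $g\neq\pm1$, each of the three lists
\[
\pm x_i,\qquad \pm(x_i+x_{i+1}),\qquad \pm(x_i-x_{i+1})\qquad(i\in\Z_n)
\]
runs once through $\F_q^*$. As $n$ is odd and at least $3$, we can form the cyclic word
\[
w_0w_1\cdots w_{n-1}=0\,1\,2\,(0\,3)^{(n-3)/2}.
\]
Each pair $(w_i,w_{i+1})$ is one of
\begin{equation}\label{steps}
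(0,1),\quad(1,2),\quad(2,0),\quad(0,3),\quad(3,0).
\end{equation}
For $i\in\Z_n$ and $1\leq k\leq4$, read $s,\sigma,u_1,u_2,u_3$ from row $(w_i,k)$ of Table \ref{A4table}, and put
\[
\B_{i,k}=\bigl\{([s,u_1],\sigma x_i),\ ([s,u_2],\sigma x_{i+1}),\ ([1,u_3],\sigma(x_i+x_{i+1}))\bigr\}.
\]

\begin{table}[ht]
\[
\begin{array}{cc|cc|ccc|ccc}
w&k&s&\sigma&u_1&u_2&u_3&\delta&\lambda&\mu\\\hline
0&1&a&+&b&0&0&1&0&1\\
 &2&b&-&a&b&a&b&1&0\\
 &3&a&-&0&0&0&0&0&0\\
 &4&b&+&0&b&a&a&1&a\\\hline
1&1&a&+&b&1&0&b&a&1\\
 &2&b&-&0&b&0&a&b&0\\
 &3&a&-&a&1&a&1&1&0\\
 &4&b&+&1&1&a&0&b&b
\end{array}
\qquad
\begin{array}{cc|cc|ccc|ccc}
w&k&s&\sigma&u_1&u_2&u_3&\delta&\lambda&\mu\\\hline
2&1&a&+&b&0&a&1&b&a\\
 &2&b&-&1&0&a&b&a&b\\
 &3&a&-&a&b&0&a&1&b\\
 &4&b&+&a&a&0&0&a&a\\\hline
3&1&a&+&a&1&0&1&a&b\\
 &2&b&-&0&1&a&b&b&a\\
 &3&a&-&a&a&0&0&b&b\\
 &4&b&+&0&b&a&a&1&a
\end{array}
\]
\caption{The labels used in Theorem \ref{A4}.}\label{A4table}
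\end{table}

The last three columns of the table are $\delta=s(u_1+u_2)$, $\lambda=c(u_2+u_3)$ and $\mu=c(u_1+u_3)$, where $c=a$ if $s=a$ and $c=1$ if $s=b$. By (\ref{A4rules}), the differences of $\B_{i,k}$ are
\[
\bigl(z\mapsto z+\delta,\ x_i-x_{i+1}\bigr),\qquad\bigl(z\mapsto az+\lambda,\ \varepsilon x_i\bigr),\qquad\bigl(z\mapsto az+\mu,\ \varepsilon x_{i+1}\bigr)
\]
and their inverses, with $\varepsilon=-1$ for $k=1,2$ and $\varepsilon=1$ for $k=3,4$. The table has the following properties, for every letter $w$ and every pair $(w,w')$ in (\ref{steps}).
\begin{enumerate}
\item The four values $\delta(w,k)$ are distinct.
\item For $\{k,l\}=\{1,2\}$ and for $\{k,l\}=\{3,4\}$, the four values $\mu(w,k)$, $\mu(w,l)$, $\lambda(w',k)$, $\lambda(w',l)$ are distinct.
\item $u_2(w,k)+u_1(w',k)\in\{a,b\}$ for every $k$.
\item $u_3(w,1)+u_3(w,4)=u_3(w,2)+u_3(w,3)=a$.
\end{enumerate}
Let $x\in\F_q^*$. By 1, each difference $(z\mapsto z+u,\,x)$ is covered once. By 2, so is each difference $(z\mapsto az+u,\,x)$. The remaining elements of $\Al\times\F_q^*$ are the inverses of the latter. For each $s\in\F_4^*$ there are two cosets of the form $([s,u],x)J$. Each of them is covered once, by 3 if $s\neq1$ and by 4 if $s=1$. So the triples $\B_{i,k}$ form a relative family.
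\end{proof}

\begin{thm}\label{four}
If $A$ is abelian of odd order and there is an $(A,4,1)$ difference family, then $\Sy\times A$ has a relative family.
\end{thm}
\begin{proof}
Let $\{y^0,y^1,y^2,y^3\}$ be a block of the difference family, and write $(ik)$ for $y^k-y^i$. Replace this block by the twelve triples below. An entry $\gamma$ in column $(ik)$ means that the triple covers the difference $(\gamma,(ik))$.
\[
\begin{array}{l|cccccc}
&(01)&(02)&(03)&(12)&(13)&(23)\\\hline
\{(01)_0,\ (02)_1,\ (03)_1^*\}&&&&\tau_1&\rho_1&\rho_2\\
\{(01)_1^*,\ (02)_0,\ (03)_2\}&&&&\rho_1&\rho_0&\tau_2\\
\{(10)_2,\ (20)_0,\ (30)_0\}&&&&\tau_2&\tau_2&\tau_0\\\hline
\{(10)_1,\ (12)_1,\ (13)_0^*\}&&\tau_0&\rho_1&&&\rho_1\\
\{(10)_0,\ (12)_2^*,\ (13)_1\}&&\rho_2&\tau_1&&&\rho_0\\
\{(01)_2,\ (21)_0,\ (31)_2\}&&\tau_2&\tau_0&&&\tau_1\\\hline
\{(20)_2,\ (21)_2,\ (23)_0^*\}&\tau_0&&\rho_2&&\rho_2&\\
\{(20)_1^*,\ (21)_1,\ (23)_2\}&\rho_2&&\rho_0&&\tau_1&\\
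\{(02)_2,\ (12)_0,\ (32)_0\}&\tau_2&&\tau_2&&\tau_0&\\\hline
\{(30)_2^*,\ (31)_1,\ (32)_1\}&\rho_0&\rho_0&&\tau_0&&\\
\{(30)_1,\ (31)_0^*,\ (32)_2\}&\rho_1&\tau_1&&\rho_2&&\\
\{(03)_0,\ (13)_2,\ (23)_1^*\}&\tau_1&\rho_1&&\rho_0&&
\end{array}
\]
Each of the twelve symbols $(ik)$ occurs in the triples once with each subscript, and each column contains every element of $\Sy$ once. As the block varies, the elements $(ik)$ run once through $A^*$. The assertion follows.
\end{proof}

\section{Kirkman families for a product of two primes}\label{twoprimes}

Here we prove that $\Sy\times\Z_{pq}$ has a Kirkman family for any two distinct primes $p,q\equiv3$ (mod $4$). All difference classes are computed with (\ref{S3rules}). We begin with a family for a single prime that falls short of being relative by three cosets and three classes.

\begin{lem}\label{axis}
Let $q\equiv3\pmod4$ be a prime with $q\geq7$, and let $g$ generate $Q_q$. There is a family of triples of $\Sy\times\F_q$ that covers exactly the cosets and classes contained in $\Sy\times\F_q^*$ other than
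\[
1_0,\quad g_2,\quad (1+g)_1,\qquad T(1),\quad R_0(g),\quad I(1-g),
\]
and covers each of them once.
\end{lem}
\begin{proof}
Let $n=(q-1)/2$. For $1\leq i\leq n-1$, put $x=g^i$ and $y=g^{i+1}$ and take the triple
\[
\begin{array}{lll}
\{x_0,\ y_0,\ (x+y)_1\},&\text{with classes } T(x),\ T(y),\ I(x-y),&\text{if $i$ is odd};\\[2pt]
\{x_2,\ y_2,\ (x+y)_1^*\},&\text{with classes } R_0(x),\ R_0(y),\ I(x-y),&\text{if $i$ is even}.
\end{array}
\]
Since $n$ is odd, the pairs $\{x,y\}$ with $i$ odd partition $Q_q\setminus\{1\}$, and those with $i$ even partition $Q_q\setminus\{g\}$. So these triples cover, once each, the multiples of the six items in the statement by the elements of $Q_q\setminus\{1\}$.

By Lemma \ref{signs}(a) there are distinct non-zero $u,u',u''$ such that $u$, $u''$ and $u''-u'$ are non-squares and $\chi(u')=-\chi(1+g)$. Add all the $Q_q$-multiples of $\{u_0^*,u'_1,u''_2\}$. This triple has the classes $R_1(u-u')$, $R_2(u-u'')$ and $T(u''-u')$. As $\F_q^*$ is the disjoint union of $Q_q$ and $-Q_q$, the resulting family is as required.
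\end{proof}

\subsection{Both primes greater than $3$}

\begin{thm}\label{pq}
If $p,q\equiv3\pmod4$ are primes with $7\leq p<q$, then $\Sy\times\F_p\times\F_q$ has a Kirkman family.
\end{thm}
\begin{proof}
Let $A$ be the ring $\F_p\times\F_q$ and let $O=(0,0)$. Choose a good generator $g$ of $Q_p$. By Lemma \ref{sum} there is $r\in\F_p$ such that $r$ and $g-r$ are distinct non-squares. Choose $h,t\in\F_q$ as in Lemma \ref{quartic}.

\medskip\noindent
\underline{Step 1}: the non-zero non-units of $A$.

Place the family of Lemma \ref{axis} for $(p,g)$ on $\F_p\times\{0\}$. Place the family for $(q,h)$ on $\{0\}\times\F_q$ after adding $1$ to all its subscripts. This change preserves the classes $I$ and $T$ and turns $R_c$ into $R_{c+2}$. Over the non-zero non-units, everything is now covered once except for
\begin{equation}\label{leave}
\begin{array}{lll@{\qquad}lll}
(1,0)_0,&(g,0)_2,&(1+g,0)_1,&T(1,0),&R_0(g,0),&I(1-g,0),\\[2pt]
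(0,1)_1,&(0,h)_0,&(0,1+h)_2,&T(0,1),&R_2(0,h),&I(0,1-h).
\end{array}
\end{equation}

\medskip\noindent
\underline{Step 2}: the units of $A$.

The group $\Gamma=Q_p\times Q_q$ has four orbits on the units $(x,y)$. They are distinguished by the {\it signature} $(\chi(x),\chi(y))$. On the pairs $\pm(x,y)$ of units it acts freely with two orbits, which are distinguished by $\kappa(x,y)=\chi(x)\chi(y)$. Put
\[
U=(1-g,1),\quad V=(g,h-1),\quad C=U+V=(1,h),\quad X=U+C=(2-g,1+h),
\]
\[
P=(r,t),\qquad P'=(g-r,\,2h-1-t).
\]
These elements are units. Both $U$ and $C$ have signature $(+,+)$, and $V$ has signature $(+,-)$. By the choice of $r$ and $t$, the signatures of $P$ and $P'$ are $(-,+)$ and $(-,-)$ in some order. The same holds for
\[
V-P=(g-r,\,h-1-t)\qquad\text{and}\qquad V-P'=(r,\,t-h).
\]
Also, $P-P'$ is a unit. Consider the following triples and their classes:
\[
\begin{array}{l@{\qquad}lll}
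\B_1=\{U_1^*,\ C_2,\ X_0\}&R_0(V)&R_1(C)&T(U)\\[2pt]
\B_2=\{P_1,\ P'_1,\ V_2\}&T(V-P)&T(V-P')&I(P-P')\\[2pt]
\B_3=\{D_1^*,\ E_2,\ F_0\}&R_0(D-E)&R_1(D-F)&T(F-E)\\[2pt]
\B_4=\{L_2^*,\ M_0,\ M'_0\}&R_2(L-M)&R_2(L-M')&I(M-M').
\end{array}
\]
We choose the units $D,E,F,L,M,M'$ so that:
\begin{itemize}
\item $D$ and $F-E$ have signature $(+,-)$, $E$ has signature $(-,+)$, and $L$ has signature $(-,-)$;
\item $X,F,M,M'$ have four distinct signatures;
\item $\kappa(D-E)=\kappa(L-M)=1$, \ $\kappa(D-F)=\kappa(L-M')=-1$, \ and $\kappa(M-M')=-\kappa(P-P')$.
\end{itemize}
This is possible. Fix signatures for $F,M,M'$ as in the second condition. In the first coordinate, the first two conditions prescribe the sign of one difference in $\B_3$ and of none in $\B_4$, so Lemma \ref{signs}(a) supplies the first coordinates. The three conditions then prescribe all signs in the second coordinate, and Lemma \ref{signs}(c) applies because $q\geq11$.

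In $\B_1,\dots,\B_4$, each subscript now occurs once with each signature, and so does the symbol $T$. Each of the symbols $I,R_0,R_1,R_2$ occurs once with each value of $\kappa$. Therefore the $\Gamma$-multiples of these four triples cover every coset and every class over the units exactly once. We add them to the family.

\medskip\noindent
\underline{Step 3}: the trade.

Remove the two triples $\B_1$ and $\B_2$, keeping their other multiples, and add these four:
\[
\begin{array}{l@{\qquad}lll}
\N_1=\{O_0,\ (0,1)_1,\ U_1\}&T(0,1)&T(U)&I(1-g,0)\\[2pt]
\N_2=\{O_1^*,\ (g,0)_2,\ V_2\}&R_0(g,0)&R_0(V)&I(0,1-h)\\[2pt]
\N_3=\{O_2,\ (1,0)_0,\ C_2^*\}&T(1,0)&R_1(C)&R_2(0,h)\\[2pt]
\N_4=\{P_1,\ P'_1,\ (0,h)_0\}&T(V-P')&T(V-P)&I(P-P').
\end{array}
\]
In the last row we used $P+P'=V+(0,h)$. The twelve classes displayed are the six classes of $\B_1$ and $\B_2$ and the six classes in (\ref{leave}). Hence every element of $\Sy\times A^*$ is covered once. The elements not covered are the involutions and the elements of the subgroup of order $3$ of $\Sy$.

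The new triples cover the cosets $O_0,O_1,O_2$, all the cosets of $\B_1$ and $\B_2$ except $X_0$, and all the cosets in (\ref{leave}) except $(1+g,0)_1$ and $(0,1+h)_2$. The three holes have distinct subscripts, so we have a Kirkman family.
\end{proof}

\subsection{The prime $3$}

\begin{thm}\label{3q}
If $q\equiv3\pmod4$ is a prime with $q\geq7$, then $\Sy\times\Z_3\times\F_q$ has a Kirkman family.
\end{thm}
\begin{proof}
Let $A=\Z_3\times\F_q$, with $Q_q$ acting on the second coordinate, which we call the {\it height}. Let $g$ be a good generator of $Q_q$ and let $n=(q-1)/2$. By ignoring the height, we sort the cosets and classes of non-zero height into {\it types}. There are sixteen {\it long} types,
\[
(e,\cdot)_c,\qquad T(e,\cdot),\qquad I(1,\cdot),\qquad R_c(1,\cdot)\qquad(c,e\in\Z_3).
\]
Each consists of two $Q_q$-orbits, distinguished by the sign of the height. There are also four {\it short} types, $I(0,\cdot)$ and $R_c(0,\cdot)$, each of which is a single orbit. All these orbits have length $n$.

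\medskip\noindent
\underline{Step 1}: the chain.

For $1\leq i\leq n-1$, put $x=g^i$ and $y=g^{i+1}$ and take
\[
\begin{array}{ll}
\{(0,x)_1,\ (0,y)_1,\ (2,x+y)_0\}&\text{if $i$ is odd};\\[2pt]
\{(0,x)_0,\ (0,y)_0,\ (2,x+y)_0^*\}&\text{if $i$ is even}.
\end{array}
\]
Besides $I(0,x-y)$, the first triple has the classes $T(1,-x)$ and $T(1,-y)$, and the second has $R_0(1,-x)$ and $R_0(1,-y)$. As in Lemma \ref{axis}, these triples cover once the orbits of
\begin{equation}\label{leave3}
(0,1)_1,\quad(0,g)_0,\quad(2,1+g)_0,\qquad T(1,-1),\quad R_0(1,-g),\quad I(0,1-g),
\end{equation}
with the exception of these six items themselves.

\medskip\noindent
\underline{Step 2}: the other orbits.

Consider the five triples below. The heights $t_1,t_2,t_3$ will be chosen separately in each row.
{\small
\[
\begin{array}{l@{\quad}lll}
\B_0=\{(0,g-1)_1^*,\,(2,-1)_2,\,(2,g-2)_1\}&R_0(1,g)&R_2(1,1)&T(0,1-g)\\[2pt]
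\B_1=\{(1,t_1)_1,\,(2,t_2)_0,\,(2,t_3)_1\}&T(2,t_1-t_2)&I(1,t_3-t_1)&T(0,t_3-t_2)\\[2pt]
\B_2=\{(0,t_1)_0^*,\,(0,t_2)_2,\,(1,t_3)_1\}&R_2(0,t_1-t_2)&R_1(1,t_3-t_1)&T(2,t_2-t_3)\\[2pt]
\B_3=\{(1,t_1)_0^*,\,(1,t_2)_0,\,(0,t_3)_2\}&R_0(0,t_1-t_2)&R_2(1,t_1-t_3)&T(1,t_2-t_3)\\[2pt]
\B_4=\{(1,t_1)_2^*,\,(1,t_2)_2,\,(2,t_3)_2\}&R_1(0,t_1-t_2)&R_1(1,t_3-t_1)&I(1,t_3-t_2)
\end{array}
\]}%
In this list and (\ref{leave3}) taken together, each short type occurs once and each long type twice. We want the two occurrences of each long type to have heights of opposite signs.

The heights in $\B_0$ are non-zero because $g$ is good. The types that $\B_0$ shares with (\ref{leave3}) are $(0,\cdot)_1$, with heights $g-1$ and $1$, and $R_0(1,\cdot)$, with heights $g$ and $-g$. In both cases the signs are opposite.

Now choose the heights in $\B_1,\dots,\B_4$ in this order. Whenever a long type has occurred earlier, prescribe the opposite sign. In $\B_1$ and in $\B_2$ the only difference that receives a prescription is the one between $t_2$ and $t_3$, so Lemma \ref{signs}(a) applies. In $\B_3$ and in $\B_4$ the first two cosets have the same type, so we prescribe opposite signs for $t_1$ and $t_2$. The difference $t_1-t_2$ belongs to a short type and needs no prescription, so Lemma \ref{signs}(b) applies.

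Add all the $Q_q$-multiples of $\B_0,\dots,\B_4$ to the family. Every coset and class of non-zero height is now covered once, except for those in (\ref{leave3}).

\medskip\noindent
\underline{Step 3}: the trade.

Remove the single triple $\B_0$ and add these four:
\[
\begin{array}{l@{\qquad}lll}
\N_1=\{(0,1)_1,\ (1,0)_2,\ (2,0)_1^*\}&T(1,-1)&R_2(1,1)&R_0(1,0)\\[2pt]
\N_2=\{(0,g)_0^*,\ (1,0)_0,\ (2,0)_0\}&R_0(1,-g)&R_0(1,g)&I(1,0)\\[2pt]
\N_3=\{(0,g-1)_1,\ (0,0)_1,\ (0,0)_2\}&I(0,1-g)&T(0,1-g)&T(0,0)\\[2pt]
\N_4=\{(0,0)_0^*,\ (1,0)_1,\ (2,0)_2\}&R_1(1,0)&R_2(1,0)&T(1,0).
\end{array}
\]
They cover the three classes in (\ref{leave3}), the three classes of $\B_0$, and six distinct classes of height $0$. What remains uncovered is the identity, the involutions and the class $T(2,0)$. This class and the identity form a subgroup of order $3$.

The new triples cover all nine cosets of height $0$, and also $(0,1)_1$, $(0,g)_0$ and $(0,g-1)_1$. So the holes are $(2,1+g)_0$, $(2,g-2)_1$ and $(2,-1)_2$. Their subscripts are distinct, and we have a Kirkman family.
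\end{proof}

\section{A composition construction via difference matrices}\label{composition}

Let $A'$ be an abelian group. A {\it homogeneous $(A',3,1)$ difference matrix} amounts to three permutations $\theta_1,\theta_2,\theta_3$ of $A'$ whose pairwise differences are also permutations. We need two cases in which one exists.
\begin{itemize}
\item[(D1)] $|A'|$ is coprime to $6$. Here we can take $\theta_k(y)=ky$.
\item[(D2)] $A'$ is cyclic of odd square-free order greater than $3$. The matrix is equivalent to a pair of orthogonal orthomorphisms, and Evans \cite{E} proved that $\Z_n$ has such a pair for every odd $n>3$ not divisible by $9$. See also \cite{Ge} and \cite[Theorem 10.2]{BBGRT}.
\end{itemize}

The next statement is a form of \cite[Proposition 3.7 and Theorem 10.8(i)]{BBGRT}.

\begin{prop}\label{compose}
Suppose that $K\times A$ has a relative family, that $K\times A'$ has a Kirkman family, and that $A'$ satisfies {\rm(D1)} or {\rm(D2)}. Then $K\times A\times A'$ has a Kirkman family.
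\end{prop}
\begin{proof}
Replace each triple $\{x,x',x''\}$ of the relative family by the triples
\[
\{(x,\theta_1(y)),\ (x',\theta_2(y)),\ (x'',\theta_3(y))\},\qquad y\in A'.
\]
The cosets and differences they cover are those in $K\times A^*\times A'$, once each. Add the Kirkman family on $K\times\{0\}\times A'$.
\end{proof}

\section{Main results}\label{results}

Theorem \ref{old} gives the necessity in Theorem \ref{main}, and the sufficiency for $v\equiv4^e48+3$ (mod $4^e96$). The two theorems below complete the proof.

\subsection{$3$-pyramidal KTS$(24n+9)$}

\begin{thm}
There is a $3$-pyramidal KTS$(24n+9)$ for every $n\geq0$.
\end{thm}
\begin{proof}
Let $m=4n+1$. Consider the primes congruent to $3$ modulo $4$ that divide $m$ to an odd power. Their number is even. Each of them is $3$ or is congruent to $7$ or $11$ modulo $12$. Form as many disjoint pairs as possible of primes that are congruent modulo $12$. At most three primes are left unpaired, hence either none or two. Write
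\[
m=m_0m_1m_2,
\]
where $m_1$ is the product of the paired primes and $m_2$ is the product of the unpaired ones. Then:
\begin{itemize}
\item $\Sy\times\Z_{m_2}$ has a Kirkman family, by Theorem \ref{known} if $m_2=1$, and by Theorem \ref{pq} or \ref{3q} otherwise.
\item $m_1\equiv1$ (mod $12$), and $m_1\neq25$ because it is square-free. So $\Sy\times\Z_{m_1}$ has a relative family by Theorems \ref{ZFW} and \ref{four}.
\item All components of $m_0$ are congruent to $1$ modulo $4$. So $\Sy\times V_{m_0}$ has a relative family by Theorem \ref{known}.
\end{itemize}
If $m_0$ or $m_1$ equals $1$, the corresponding relative family is empty. The integers $m_2$ and $m_1m_2$ are square-free and congruent to $1$ modulo $4$. Hence $\Z_{m_2}$ and $\Z_{m_1}\times\Z_{m_2}\cong\Z_{m_1m_2}$ each satisfy (D1) or (D2). Two applications of Proposition \ref{compose} give a Kirkman family first in $\Sy\times\Z_{m_1m_2}$ and then in $\Sy\times V_{m_0}\times\Z_{m_1m_2}$. The last group has order $24n+6$, and Proposition \ref{criterion} applies.
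\end{proof}

\subsection{$3$-pyramidal KTS$(24n+15)$}

\begin{thm}
There is a $3$-pyramidal KTS$(24n+15)$ for every $n\geq0$.
\end{thm}
\begin{proof}
Let $m=2n+1$. If $3$ divides $m$, the result is in Theorem \ref{old}. Otherwise $m=p_1\cdots p_k$, where the $p_i$ are primes greater than $3$, not necessarily distinct. Each group $\Al\times\Z_{p_i}$ has a relative family, by Theorem \ref{known} if $p_i\equiv1$ (mod $4$) and by Theorem \ref{A4} if $p_i\equiv3$ (mod $4$). Start with the Kirkman family of $\Al$ and apply Proposition \ref{compose} $k$ times, using (D1). We obtain a Kirkman family in $\Al\times\Z_{p_1}\times\dots\times\Z_{p_k}$. This group has order $24n+12$, and Proposition \ref{criterion} applies.
\end{proof}

\section{Open problems}

Problem 12.1 of \cite{BBGRT} asks for a relative family in $\Sy\times\Z_{pq}$ for all distinct primes $p,q\equiv3$ (mod $4$). Theorems \ref{ZFW} and \ref{four} provide one when $p\equiv q$ (mod $12$). For the other pairs we have only constructed Kirkman families, which were enough for Theorem \ref{main}.

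\begin{prob}
Does $\Sy\times\Z_m$ have a relative family for every $m\equiv1\pmod4$?
\end{prob}

Now that the orders are known, one can ask for the groups. The structure theorem of \cite{GG1} is a natural starting point.

\begin{prob}
Which pertinent groups have a Kirkman family?
\end{prob}

Finally, some orders cannot be reached by a $3$-pyramidal action, among them all $v\equiv21$ (mod $24$).

\begin{prob}
Is there a constant $c$ such that, for every $v\equiv3\pmod6$, some KTS$(v)$ has at least $v-c$ automorphisms?
\end{prob}

\end{document}
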